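# Thin-walled beams with a curved cross-section: derivation of limit theories up to the Kirchhoff scaling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a nonlinearly elastic beam whose cross-section is a neighbourhood of thickness $\delta_h$ of an open planar curve of size $h$, where $\delta_h\ll h\ll1$, at energies of order $\epsilon_h^2$. Its Γ-limits were known for $\epsilon_h=O(\delta_h^2)$. When the curvature of the curve does not vanish, we determine them for every $\epsilon_h=O(\delta_h)$ and every relative order of $\delta_h$ and $h$. Nonlinear constraints appear at $\epsilon_h\sim h\delta_h+\delta_h^2/h^2$, and arcs of circles and of logarithmic spirals behave differently from all other curves. For an arbitrary non-straight curve we extend the linear theories to $\epsilon_h\ll\delta_h^2/h^2$, with no hypothesis on the zero set of the curvature.

## 1. Introduction

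Three lengths govern a thin-walled beam: the length of its axis, the size $h$ of its cross-section, and the thickness $\delta_h$ of its wall. Each is much smaller than the preceding one. A beam with an open cross-section twists far more easily than it bends, so geometric nonlinearity shows first in torsion. In this paper we find the energy at which this happens and the models that hold from there on.

The rigidity estimate of Friesecke, James and Müller [5] led to the derivation of nonlinear theories of plates [5, 6] and rods [11] by Γ-convergence. Thin-walled beams with a rectangular cross-section were treated in [3]. Vlasov's theory [15] was derived from linear elasticity in [1, 4].

The closest earlier work is that of Davoli [2], whose setting we adopt. Given a planar curve $\gamma$ with normal $n$ and curvature $k\not\equiv0$, the beam occupies
$$\Omega_h=\{x_1e_1+h\gamma(s)+\delta_htn(s):\ 0<x_1<L,\ 0<s<1,\ |t|<\tfrac12\},$$
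and its elastic energy per unit cross-section is of order $\epsilon_h^2$. Davoli identified the Γ-limit for $\epsilon_h=O(\delta_h^2)$. For $\delta_h\ll h^3$, her upper bound requires $\{k=0\}$ to be a finite union of points and intervals. Larger energies were left open.

We consider all $\epsilon_h=O(\delta_h)$ and set
$$\eta=\lim\frac{\epsilon_h}{\delta_h},\quad \lambda=\lim\frac{\delta_h}{h^2},\quad \mu=\lim\frac{\delta_h}{h^3},\quad \ell=\lim\frac{h^2\epsilon_h}{\delta_h^2},\quad \nu=\lim\frac{\epsilon_h}{h\delta_h+\delta_h^2/h^2}.$$
Theorems 6.3 and 7.2 establish Γ-convergence under any one of the following conditions:

- **(C1)** $\ell=0$;
- **(C2)** $\ell<\infty$ and $\gamma$ contains no straight segment;
- **(C3)** $k$ has no zeros in $[0,1]$.

Condition (C1) contains the whole range of [2]. Condition (C3) puts no further restriction on the scalings.

The limit variables are the axial strain $g(x_1,s)$, the twist rate $c(x_1)$, and the change of curvature $b(x_1,s)$ of the cross-section. The limit energy is always
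$$\mathcal J(g,c,b)=\frac1{24}\int_0^L\!\!\int_0^1Q_2(s,c,b)\,ds\,dx_1+\frac12\int_0^L\!\!\int_0^1\mathbb E g^2\,ds\,dx_1. \tag{1.1}$$
The scalings determine the class $\mathcal A$ of admissible triples (Section 4). Let $\varpi$ be the sectorial coordinate of $\gamma$, and let $p$ be half the squared distance from the shear centre. Call $\gamma$ a *spiral* if $1/k$ is affine, that is, if $\gamma$ is an arc of a circle or of a logarithmic spiral.

- If $\nu=0$, we recover the linear models of [2]. Under (C3), and if $\gamma$ is not a spiral, this happens only for $\nu=0$.
- If $0<\nu<\infty$, the axial strain is coupled to $c^2$. For example, if $0<\lambda<\infty$, then $\lambda g=c'\varpi+\eta c^2p$ up to an affine function of $\gamma$.
- If $\nu=\infty$ and $\gamma$ is not a spiral, then $c=0$. The vanishing twist leaves behind a free constant $m\ge0$ in the constraint on $(g,b)$, so $\mathcal A$ is a cone and not a linear space.
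- If $\nu=\infty$ and $\gamma$ is a spiral, the twist survives and solves a Riccati equation. If also $\eta>0$ and $\mu<\infty$, the distortion of the cross-section is transported along inclined rulings.

The term $c^2p$ is the Wagner term of engineering torsion theory [14]. Paroni and Picchi Scardaoni [12] obtained a nonlinear Vlasov theory as a Γ-limit, starting from a two-dimensional von Kármán model of a shallow shell. Maor and Mora [10] start from three dimensions, for ribbons whose reference curvature stays bounded; here it is of order $1/h$. They treat $h^2\ll\delta_h$ and the iterated limit $\delta_h\to0$, then $h\to0$. Soft modes of circular and spiral cylinders are discussed, in another shell model, in [13].

The main difficulty in the lower bound is a quadratic term for which the energy gives only an $L^1$ bound, and which must be identified with an error as small as $o(h)$. We handle it with an anisotropic interpolation inequality, related in spirit to the Korn inequalities of [7]. At one critical scaling we add a concentration argument in the manner of [9].

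The recovery sequences are built from approximate solutions of the Gauss–Codazzi equations. When $\delta_h\ll h^3$ we use the classical fact that developable surfaces are ruled. For the matching of isometries on a fixed developable shell, see [8].

We do not treat $\epsilon_h\gg\delta_h$, curves containing segments when $\ell>0$, or curves whose curvature has zeros when $\ell=\infty$.

Section 2 fixes the setting and Section 3 contains two inequalities. Section 4 defines $\mathcal A$ and proves density results. Sections 5, 6 and 7 contain the compactness estimates, the lower bound and the upper bound.

**Notation.** Primes and dots denote derivatives in $x_1$ and $s$. We write $[a]x=a\times x$ and $J=[e_1]$. The component of $a$ orthogonal to $e_1$ is $a_\perp$. We put $\omega=(0,L)\times(0,1)$ and $\langle f\rangle=\int_0^1f\,ds$. The norms of $L^2(0,1)$, $L^2(\omega)$ and $L^2(I\times(0,1))$ are $|f|_s$, $\|f\|$ and $\|f\|_I$, where $I\Subset(0,L)$ is an interval. Constants are independent of $h$, but may depend on $I$ and on cut-off functions.

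## 2. Setting of the problem

Let $\gamma\in C^6([0,1];e_1^\perp)$ be a simple curve parametrized by arclength, with $\langle\gamma\rangle=0$. Put $\tau=\dot\gamma$, $n=J\tau$, $k=\dot\tau\cdot n\not\equiv0$ and $R_0=(e_1|\tau|n)$.

The density $W:\mathbb M^{3\times3}\to[0,\infty]$ is continuous and frame indifferent. It vanishes on $SO(3)$, is $C^2$ near $SO(3)$, and satisfies $W\ge C^{-1}\operatorname{dist}^2(\cdot,SO(3))$.

We use the abbreviations
$$\eta_h=\frac{\epsilon_h}{\delta_h},\quad\lambda_h=\frac{\delta_h}{h^2},\quad\mu_h=\frac{\delta_h}{h^3},\quad\theta_h=h+\lambda_h,\quad\beta=\frac{\delta_h}h,\quad\sigma=h\eta_h,\quad D=h\partial_1 .$$
Thus $\epsilon_h=\beta\sigma$, $\ell=\lim\eta_h/\lambda_h$ and $\nu=\lim\eta_h/\theta_h$.

Throughout, $\beta\to0$, the five limits of the Introduction exist in $[0,\infty]$, $\eta<\infty$, and one of (C1)–(C3) holds. Put $\bar\mu=\lim\lambda_h/\theta_h\in[0,1]$. We call the regime $\eta>0$, $\mu<\infty$ *borderline*. Outside it, $\sigma=o(\theta_h)$.

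On $\Omega=\omega\times(-\frac12,\frac12)$ the energy per unit cross-section is
$$\mathcal J^h(y)=\int_\Omega(1-\beta tk)\,W(\nabla_hy\,R_0^T),\qquad \nabla_hy=\Big(\partial_1y\,\Big|\,\frac{\partial_sy}{h-\delta_htk}\,\Big|\,\frac{\partial_ty}{\delta_h}\Big).$$
With $Q_3(F)=D^2W(Id)F:F$, the coefficients in (1.1) are
$$\mathbb E=\min_{a,a'\in\mathbb R^3}Q_3(e_1|a|a'),\qquad Q_2(s,c,b)=\min_{z\in\mathbb R^3}Q_3\left(R_0\begin{pmatrix}0&c&z_1\\c&b&z_2\\z_1&z_2&z_3\end{pmatrix}R_0^T\right).$$

Rotations need not be small at our energies, so we use frame-indifferent variables:
$$E^h=\frac{\sqrt{\nabla_hy^T\nabla_hy}-Id}{\epsilon_h},\qquad \mathcal S^h(y)=\int_{-1/2}^{1/2}\big(E^h_{11},\,-12tE^h_{12},\,-12tE^h_{22}\big)\,dt .$$

## 3. Preliminary results

**Theorem 3.1** ([5, Theorem 3.1]). *Let $U\subset\mathbb R^3$ be a bounded Lipschitz domain. For each $y\in W^{1,2}(U;\mathbb R^3)$ there is $Q\in SO(3)$ with $\|\nabla y-Q\|_{L^2}\le C\|\operatorname{dist}(\nabla y,SO(3))\|_{L^2}$. The constant is invariant under dilations and uniform over uniformly bi-Lipschitz images of a cube.*

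**Lemma 3.2.** *Let $\Sigma$ be a bounded interval, and let $\Lambda$ be a second-order differential operator in $s$ with coefficients in $C^2(\overline\Sigma)$. Suppose that on $\mathbb R\times\Sigma$*
$$f=D(u_1+u_2)+u_0,\qquad f=\Lambda q+Df_1+\partial_sf_2+f_3+f_4,$$
*where all functions have compact support in $x_1$. Then for $0<\rho\le1$, with norms taken on $\mathbb R\times\Sigma$,*
$$\|f\|\le C\Big\{\rho\big(\|Df\|+\|u_1\|_{L^2H^2_s}\big)+\|u_2\|_{L^2H^1_s}+\|u_0\|+\|f_3\|+\frac{\|Dq\|+\|f_1\|+\|f_2\|+h^{-1/2}\|f_4\|_{L^1}}\rho\Big\}.$$

*Proof.* Take the Fourier transform in $x_1$, and let $i\xi$ be the symbol of $D$. For $|\xi|\ge1/\rho$ use $|\hat f|\le\rho|\widehat{Df}|$. For $|\xi|\le\rho$ use the first representation.

In the remaining range put $r=(\rho/|\xi|)^{1/2}\in(\rho,1)$, and divide $\Sigma$ into $\lceil1/r\rceil$ equal intervals. On each of them, let $P_ru$ be the affine function with the same moments of order $0$ and $1$ as $u$ against a rescaled copy of a fixed bump function. By scaling, for $i=0,1,2$,
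$$|u-P_ru|_s\le Cr^i\|u\|_{H^i},\qquad |P_r\partial_s^iu|_s\le Cr^{-i}|u|_s,\qquad |P_ru|_s\le Cr^{-1/2}\|u\|_{L^1}.$$
Estimate $(1-P_r)\hat f$ by the first representation, using $|\xi|r^2=\rho$ and $|\xi|r\le1$. Estimate $P_r\hat f$ by the second, using $r^{-2}|\xi|^{-1}=1/\rho$ and $|\xi|,r^{-1}\le1/\rho$.

The term $P_r\hat f_4$ is at most $C\rho^{-1/2}\|f_4\|_{L^1}$, on a set of frequencies of measure at most $2/(h\rho)$. Plancherel's theorem concludes the proof. ∎

**Lemma 3.3.** *Let $f\in W^{1,2}((0,L)\times\Sigma)$ and $\chi\in C_c^\infty((0,L);[0,1])$. With norms taken on $(0,L)\times\Sigma$, put*
$$A=\int|\chi'||f|^2+\frac2h\|\chi f\|\|Df\|,\qquad B=\frac1{|\Sigma|}\int\chi|f|^2+2\|\chi f\|\|\partial_sf\|.$$
*Then $\sup_{x_1}\chi\int_\Sigma|f|^2\,ds\le A$ and $\|\chi|f|^2\|^2\le AB$.*

*Proof.* Integrating $\partial_1(\chi|f|^2)$ gives the first bound. Integrating $\partial_s|f|^2$ gives $\int\chi\sup_\Sigma|f|^2\,dx_1\le B$. Multiply the two. ∎

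## 4. Limit classes and approximation results

Let $\mathbb A=\operatorname{span}\{1,\gamma_2,\gamma_3\}\subset L^2(0,1)$. Since $(a\cdot\gamma)^{\cdot}=Ja\cdot n$, there is a unique point $\gamma_*\in e_1^\perp$ such that $N=(\gamma-\gamma_*)\cdot n$ has a primitive $\varpi$ orthogonal to $\mathbb A$. Put
$$T=(\gamma-\gamma_*)\cdot\tau,\qquad\zeta=J(\gamma-\gamma_*)=-N\tau+Tn,\qquad p=\tfrac12|\zeta|^2 .$$
Then $\dot N=-kT$, $\dot T=1+kN$ and $\dot p=T$. As $k\not\equiv0$, it follows that $\varpi\ne0$.

Let $\mathbb V=\mathbb A\oplus\mathbb R\varpi$, and let $\Pi$ be the orthogonal projection onto $\mathbb V^\perp$. Congruences modulo $\mathbb A$ or $\mathbb V$ allow coefficients that are distributions in $x_1$.

The map $\mathcal Iv=\int_0^sv\cdot\tau$ sends the space of rigid displacements $\mathcal R=e_1^\perp+\mathbb RJ\gamma$ isomorphically onto $\mathbb V/\mathbb R$. We call a field $v\perp e_1$ *inextensional* if $\partial_sv=\phi n$ for some $\phi$, and we then put $b[v]=\partial_s\phi$. The function $b[v]$ determines $v$ modulo $\mathcal R$. Hence
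$$\Phi(b[v])=\Pi\mathcal Iv$$
defines a bounded operator $\Phi$ on $L^2(0,1)$.

Where $k\neq0$, define
$$\Lambda u=-\dot u\,\tau-\frac{\ddot u}kn,\qquad\mathcal Mu=(\dot u/k)^{\cdot}+ku,\qquad\mathcal Lu=\mathcal M\dot u .$$
Direct computation gives
$$\Lambda\varpi=\zeta,\quad\mathcal L\mathbb A=0,\quad\mathcal L\varpi=-1,\quad\mathcal Lp=(1/k)^{\cdot},\quad\partial_s\mathcal L\Phi b=b. \tag{4.1}$$
Thus $\Pi p=0$ exactly when $k$ has no zeros and $(1/k)^{\cdot}=j$ is constant, that is, when $\gamma$ is a spiral. In that case $p=-j\varpi+\bar a\cdot\gamma+\text{const}$ for some $\bar a\in e_1^\perp$. Differentiating twice gives
$$N-jT-\bar a\cdot n=-1/k. \tag{4.2}$$

For a spiral and a function $\bar c(x_1)$ with $\bar c'=j\bar c^2$, put $\mathcal P\phi=\partial_1\phi-\bar c\,\partial_s(\phi/k)$. Then
$$\mathcal P^2\phi=\partial_1^2\phi-2\bar c\,\partial_s(\partial_1\phi/k)+\bar c^2\partial_s(\partial_s\phi/k^2). \tag{4.3}$$
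On functions of $x_1$ alone, $\mathcal P$ acts as the ordinary differential operator $\partial_1-j\bar c$.

**The class $\mathcal A$** consists of the triples $(g,c,b)\in L^2(\omega)\times L^2(0,L)\times L^2(\omega)$ with the following properties.

- **(A1)** If $\lambda=\infty$, then $g\equiv0$ modulo $\mathbb A$.
- **(A2)** If $\lambda<\infty$, then $c\in W^{1,2}(0,L)$ and $\lambda g\equiv c'\varpi+\eta c^2p$ modulo $\mathbb A$.
- **(A3)** If $\lambda=0$, then, except for spirals in the borderline regime,
$$\bar\mu\,\Pi g+(1-\bar\mu)\,\partial_1^2\Phi b=m\,\Pi p .$$
 If $\nu<\infty$, then $m=\nu c^2$. If $\nu=\infty$, then $m\ge0$ is an arbitrary constant, and $c=0$ unless $\gamma$ is a spiral.
- **(A3′)** For spirals in the borderline regime, $\partial_s(\mathcal P^2\phi+\mu\mathcal Lg)=0$, where $\bar c=\eta c$ and $\partial_s\phi=b$.
- **(A4)** If $\mu=0$, then $g$ is affine in $s$ on every interval where $k=0$.

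For $\lambda=0$, condition (A2) says that $c'=j\eta c^2$ for a spiral. For any other curve it says that $c$ is constant and $\eta c=0$. Condition (A3′) does not depend on the choice of the primitive $\phi$. For spirals we take $m=0$ in (A3).

**Remark 4.1.** If $\nu=0$, these are the classes $\mathcal A_{\lambda,\mu}$ of [2], with $c=w'$. To see this, differentiate (A1)–(A3) in $s$. The class $\mathcal G$, defined in [2] by approximation, is described by (A4), as the proof below shows. For $\epsilon_h=O(\delta_h^2)$, [2, Theorem 6.2] identifies the variables $(g,w',b)$ of that paper with the entries of the limit strain measured by $\mathcal S^h$.

When $k$ has no zeros, extend it to a $C^4$ function on $\mathbb R$ with $k$ and $1/k$ bounded. For a spiral, keep $1/k$ affine near $[0,1]$. Put $\Theta_0(s)=\int_0^sk$ and $\varsigma=\Theta_0^{-1}$. We also write $w(x_1)=\int_0^{x_1}c$ and $U=\{k\ne0\}$.

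**Lemma 4.2.** *The following triples are dense in $\mathcal A$ for the $L^2$ norm.*

*(i) If $\mu>0$: those with $c,b$ smooth and $g\in C^\infty([0,L];C^4([0,1]))$.*

*(ii) If $\mu=0$ and $\ell<\infty$: those with $b=b[v^0]$ and $g=\ell c^2p+g^1$. Here $v^0\in C^\infty([0,L];C^4([0,1]))$ is inextensional, $\partial_1^2v^0\cdot\tau=0$, $g^1$ is smooth, and $\partial_s^2g^1$ has compact support in $[0,L]\times U$.*

*(iii) If $\mu=0$ and $k$ has no zeros: those with $g$ smooth and*
$$b=-\partial_s\big(k\,\Xi(x_1,\Theta_0(s)+\eta w(x_1))\big),$$
*where $\Xi\in C^3([0,L]\times\mathbb R)$ and $\partial_1^2\Xi=-m\,\big((1/k)^{\cdot}/k\big)\circ\varsigma$.*

*Proof.* (i) If $\mu=\infty$, then $b$ is unconstrained, and $g$ is expressed through $c$, $m$ and free $L^2$ functions of $x_1$. Smooth $b$ and these functions. If $\lambda>0$, also smooth $c$, using the $W^{1,2}$ norm when $\lambda<\infty$.

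If $0<\mu<\infty$, subtract $(m/\bar\mu)p$ from $g$. By (4.1) and (4.3), the constraint becomes
$$\mu\Pi g=-\partial_1^2\Phi b+\bar c\,\partial_1\Phi_1b+\bar c^2\Phi_2b. \tag{4.4}$$
Here $\bar c=\eta c$ vanishes except in case (A3′). In that case $\Phi_1b=2\Phi\partial_s^2(k^{-1}\int_0^sb)$ and $\Phi_2b=-\Phi\partial_s^2(b/k^2)$. These operators are bounded on $L^2(0,1)$, because $\Phi$ inverts a fourth-order operator.

Let $J_\varepsilon$ be mollification in $x_1$ at scale $\varepsilon L/4$, followed by evaluation at $L/2+(1-\varepsilon)(x_1-L/2)$. Put $b_\varepsilon=J_\varepsilon b$, define $\Pi g_\varepsilon$ by (4.4), and put $(1-\Pi)g_\varepsilon=J_\varepsilon(1-\Pi)g$.

We have $\partial_1^2J_\varepsilon=(1-\varepsilon)^2J_\varepsilon\partial_1^2$. As in Friedrichs' lemma, the operators $\bar c\,\partial_1J_\varepsilon-(1-\varepsilon)^2J_\varepsilon\bar c\,\partial_1$ are uniformly bounded on $L^2$ and tend to zero on smooth functions. Hence $g_\varepsilon\to g$. Now smooth $b_\varepsilon$ in $s$ and use (4.4) again.

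(ii) Let $\Sigma_i$ be the components of $[0,1]\setminus\overline U$. If $f\in H^2(0,1)$ vanishes on $U$, then $f=\dot f=0$ on $\overline U$, and $\ddot f=0$ a.e. there. Therefore
$$f=\sum_if1_{\Sigma_i}\quad\text{in }H^2(0,1). \tag{4.5}$$
Each summand is an $H^2$ limit of smooth functions that vanish near $\overline U$.

We have $\Phi b=0$ exactly when $b=b[v]$ for some $v$ with $v\cdot\tau=0$. This means $v=fn$, $kf=0$ and $b=\ddot f$. By (4.5), the functions $\ddot f$ with $f$ smooth and $kf=0$ are dense in $\ker\Phi$.

Here $\nu=0$, so (A3) says that $b=b_0(s)+x_1b_1(s)+b_2$ with $b_2\in L^2(0,L;\ker\Phi)$. Approximate $b_0,b_1$ by smooth functions and $b_2$ by finite sums $\sum\varphi_i(x_1)\ddot f_i(s)$. This gives $v^0$.

Next let $\psi\in L^2(0,1)$ be orthogonal to every smooth $u$ with $\ddot u\in C_c^\infty(U\cap(0,1))$. Then $\psi=\ddot f$, where $f\in H^2_0(0,1)$ vanishes on $U$. By (4.5), $\psi$ is orthogonal to every $L^2$ function that is affine on each $\Sigma_i$. So these $u$ are dense among such functions. This proves the claim for $g$, since there are no $\Sigma_i$ when $\ell>0$.

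(iii) The function $g$ is unconstrained. If $\eta c=0$, the constraint on $b$ is $\partial_1^2b=m(1/k)^{\cdot\cdot}$, and it suffices to smooth $b$ and $\partial_1b$ at $x_1=0$.

Otherwise $\gamma$ is a spiral and $w$ is monotone. Adding a function of $x_1$ to $\phi$, we may assume $\mathcal P^2\phi=0$. In the coordinates $(x_1,\Theta)$, with $\Theta=\Theta_0(s)+\eta w(x_1)$, this says that $\Xi=-\phi/k$ satisfies $\partial_1^2\Xi=0$.

The sections $\Theta=\text{const}$ of the domain are intervals, so $\Xi=\Xi_0(\Theta)+x_1\Xi_1(\Theta)$. Both $\Xi$ and $\partial_\Theta\Xi$ are in $L^2$, so $\Xi_0,\Xi_1\in H^1_{loc}$. Make $\Xi_0,\Xi_1$ constant outside a large compact subinterval of the range of $\Theta$. This changes $\partial_\Theta\Xi$ little in $L^2$. By Poincaré's inequality on the sections $x_1=\text{const}$, it also changes $\Xi$ little. Finally, mollify $\Xi_0$ and $\Xi_1$. ∎

## 5. Compactness results

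In Sections 5 and 6 we fix a sequence $y=y^h$ with $\mathcal J^h(y^h)\le C\epsilon_h^2$. We usually omit the index $h$.

**Lemma 5.1.** *There is $R\in W^{1,2}(\omega;SO(3))$ with*
$$\|\nabla_hy-RR_0\|_{L^2(\Omega)}\le C\epsilon_h,\qquad\|\partial_1R\|\le C\eta_h,\qquad\|\partial_sR\|\le C\sigma .$$

*Proof.* This is the construction of [2, Theorem 5.1], which also works for $\eta>0$. Divide $\omega$ into rectangles with sides comparable to $\delta_h$ and $\delta_h/h$. Apply Theorem 3.1 to the corresponding cells of $\Omega_h$ and to unions of neighbouring cells.

This gives rotations $Q_i$ that approximate the deformation gradient on the cells. They satisfy $\sum|Q_i-Q_{i'}|^2\le Ch\eta_h^2$, where the sum runs over neighbours. Their bilinear interpolation satisfies the three estimates and lies within $C\sqrt h\,\eta_h$ of $SO(3)$. Project it onto $SO(3)$. ∎

Write $F=RR_0=(d_1|d_2|d_3)$, $G^h=(F^T\nabla_hy-Id)/\epsilon_h$ and $\bar y=\int y\,dt$. Then
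$$\partial_1F=\eta_hF[\mathbf a],\quad\partial_sF=F[ke_1+\sigma\mathbf b],\quad\partial_1\bar y=d_1+\epsilon_hP,\quad\partial_s\bar y=h(d_2+\epsilon_hQ), \tag{5.1}$$
where $G^h,\mathbf a,\mathbf b,P,Q$ are bounded in $L^2$ and $P=F\int G^he_1\,dt$. Put
$$\mathfrak m=\big|\,|\mathbf a|+|\mathbf b|+|P|+|Q|\,\big|_s,\qquad\mathfrak e=|\mathbf a|+|\mathbf b|+|P|+|Q|+\mathfrak m .$$
Both are bounded in $L^2$.

We next attach a frame to each cross-section.

**Lemma 5.2.** *There are $\bar R\in W^{1,2}(0,L;SO(3))$ and $v\in W^{1,2}(\omega;\mathbb R^3)$ with*
$$\bar y=\langle\bar y\rangle+h\bar R(\gamma+\sigma v),\qquad\langle v\rangle=\langle\gamma\times v\rangle=0 .$$
*Define $\bar R^T\bar R'=\eta_h[\kappa]$, $S=\bar R^TR$, $Z=(S-Id)e_1/\sigma$ and $Y=(S-Id)\tau/\sigma$. Then*
$$\partial_sv=Y+\beta\bar R^TQ,\qquad Dv+\kappa\times(\gamma+\sigma v)=Z-\langle Z\rangle+\beta\bar R^T(P-\langle P\rangle), \tag{5.2}$$
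$$\sup_s\big(|S-Id|/\sigma+|v|\big)+|\partial_sS|_s/\sigma\le C\mathfrak m,\qquad\|DZ\|+\|Dv\|\le C,\qquad|Z|_s+|v|_s\le Ch^{-1/2}, \tag{5.3}$$
$$|\kappa|\le C(|Z|_s+\beta\mathfrak m),\qquad|\kappa_\perp|\le C(\sigma|Z|_s^2+\beta\mathfrak m). \tag{5.4}$$

*Proof.* Let $X=(\bar y-\langle\bar y\rangle)/h$. By (5.1), $\|\partial_1X\|\le C\eta_h$ and $\sup_s|X-R(x_1,0)\gamma|\le C\sigma\mathfrak m$. Hence $\Delta=\min_{O\in SO(3)}|X-O\gamma|_s$ satisfies $\|\Delta\|\le C\sigma$ and $\|\Delta'\|\le C\eta_h$. It follows that $\Delta\le C\sqrt h\,\eta_h$ everywhere.

The matrix $\langle\gamma\otimes\gamma\rangle$ has rank two. Therefore the minimizer $\bar R$ is unique and depends smoothly on $\langle X\otimes\gamma\rangle$, by polar decomposition. In particular $\|\kappa\|\le C$. The first-order condition for the minimum is $\langle\gamma\times v\rangle=0$. Minimality and the rank condition give $|\bar R-R(x_1,0)|\le C\sigma\mathfrak m$.

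Differentiating $X=\bar R(\gamma+\sigma v)$ gives (5.2), and (5.3) follows. The last bound in (5.3) is the Sobolev inequality in $x_1$.

Since $S$ is a rotation,
$$Z_1=-\tfrac\sigma2|Z|^2,\qquad Y\cdot\tau=-\tfrac\sigma2|Y|^2,\qquad Y_1=-Z\cdot\tau-\sigma Y\cdot Z. \tag{5.5}$$
Put $g_h=e_1\cdot\bar R^TP$. The first component of the second equation in (5.2) says that
$$Dv_1+\big(\kappa\times(\gamma+\sigma v)\big)_1+\tfrac\sigma2|Z|^2-\beta g_h\quad\text{is independent of }s. \tag{5.6}$$

For the first bound in (5.4), apply $\langle\gamma\times\cdot\,\rangle$ to the second equation in (5.2). For the second bound, multiply (5.6) by $\gamma$ and integrate in $s$, noting that $\langle\gamma v_1\rangle=0$. In both cases $Dv$ drops out, and the term containing $\sigma v$ is absorbed because $\sigma|v|_s\le C\sqrt h$. ∎

Since $v_1\perp\mathbb A$, we can define $c_h(x_1)$, $\tilde v_1$ and $\tilde Z$ by
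$$v_1=c_h\varpi+\tilde v_1,\qquad\tilde v_1=\Pi v_1,\qquad Z=c_h\zeta+\tilde Z .$$
The functions $\tilde Z$, $D\tilde Z$ and $\partial_s\tilde Z$ are bounded in $L^2(\omega)$. By (5.4) and (5.6),
$$|c_h'|\le C(\eta_h|Z|_s^2+\lambda_h\mathfrak m). \tag{5.7}$$
So if $\lambda<\infty$, then $c_h$ is bounded in $W^{1,1}(0,L)$, and hence in $L^\infty$.

**Lemma 5.3.** *The following three relations hold.*

*(a) We have*
$$\tilde Z=D(\hat v^1+\hat v^2)+e, \tag{5.8}$$
*where $\|\hat v^1\|_{H^2_s}\le C\mathfrak m$, $\|\hat v^2\|_{H^1_s}\le C\beta\mathfrak m$ and $|e|_s\le C\mathfrak m(\beta+\sigma|Z|_s)$.*

*(b) Modulo $\mathbb A$,*
$$c_h'\varpi-h\,\partial_1^2\Pi\mathcal Iv+\tfrac{\eta_h}2|Z|^2-\lambda_hg_h\equiv\partial_1r_1+r_2, \tag{5.9}$$
*where*
$$\int_I(|r_1|_s+|r_2|_s)\,dx_1\le C\beta+C\min\Big\{\sqrt h\,\eta_h,\ \sigma\|Z\|_I+\sigma\Big(\int_I|Z|_s^4\Big)^{1/2}\Big\}. \tag{5.10}$$

*(c) If $k\neq0$ on a closed interval $\Sigma$, then on $(0,L)\times\Sigma$*
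$$\tilde Z=\Lambda\tilde v_1+\beta(Df_1+\partial_sf_2+f_3)+f_4, \tag{5.11}$$
*where $|f_1|+|f_2|+|f_3|\le C\mathfrak e$ and $|f_4|\le C\sigma\mathfrak e(|Z|+\beta\mathfrak e)$.*

*Proof.* By (5.2) and (5.5),
$$\partial_s\tilde v_1=-\tilde Z\cdot\tau-\sigma Y\cdot Z+O(\beta\mathfrak e),\qquad\tilde Z_\perp-Dv_\perp-\sigma(\kappa\times v)_\perp\in\mathcal R+O(\beta\mathfrak e). \tag{5.12}$$
Call a term *small* if its norm $|\cdot|_s$ is at most $C\mathfrak m(\beta+\sigma|Z|_s)$. By (5.3)–(5.5), the terms $\sigma Y\cdot Z$, $\sigma\kappa\times v$ and $\tilde Z_1=Z_1$ are small.

(a) Let $\Pi_0f\in\mathcal R$ be determined by $\mathcal I(f-\Pi_0f)\in\mathbb R+\mathbb V^\perp$. This is a bounded projection onto $\mathcal R$. Since $\tilde v_1\in\mathbb V^\perp$, the first relation in (5.12) shows that $\Pi_0\tilde Z$ is small. The second then shows that $\tilde Z-D(1-\Pi_0)v_\perp$ is small. Split $(1-\Pi_0)v_\perp$ according to the first equation in (5.2).

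(b) By (5.12), $\tilde v_1+D\Pi\mathcal Iv$ is small. Substitute this into (5.6) and divide by $h$. Then $r_1$ is small and $r_2=-\eta_h(\kappa\times v)_1$. This last term involves only $\kappa_\perp$, so $|r_2|_s\le C(\sigma|Z|_s^2+\beta\mathfrak m)|v|_s$. Now use (5.3).

(c) The $e_1$- and $\tau$-components follow from (5.5) and (5.12). For the $n$-component, differentiate $Y_1=\bar Re_1\cdot d_2/\sigma$ and use $\bar Re_1=d_1-\sigma\bar RZ$:
$$\partial_sY_1=-(k+\sigma\mathbf b_1)\,Z\cdot Sn-\mathbf b_3(1+\sigma Z_1)=-kZ\cdot n-\mathbf b_3+O(\sigma\mathfrak e|Z|).$$
Next, take the scalar product of $\partial_s\partial_1\bar y=\partial_1\partial_s\bar y$ with $d_2\in W^{1,2}$. This gives
$$\mathbf b_3=\beta\big(D(Q\cdot d_2)-\partial_s(P\cdot d_2)+P\cdot\partial_sd_2-Q\cdot Dd_2\big).$$
Finally, use $Y_1=\partial_sv_1-\beta(\bar R^TQ)_1$, $\Lambda\varpi=\zeta$ and (5.1). ∎

The next proposition is the main estimate of the paper.

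**Proposition 5.4.** *Let $\lambda<\infty$ and $I\Subset(0,L)$.*

*(i) If $\gamma$ contains no segment, then $\|\tilde Z\|_I\to0$.*

*(ii) If $k$ has no zeros, then $\|\tilde Z\|_I^2\le Ch$ and $\int_I|\tilde Z|_s^4\to0$. Moreover,*
$$\Big|\int\varphi\,c_h\,\zeta\cdot\tilde Z\,dx_1\Big|_s\le C_\varphi h\qquad\text{for every }\varphi\in C_c^\infty(0,L). \tag{5.13}$$

*(iii) In the borderline regime, $\|\tilde Z\|_I^2=o(h)$.*

*Proof.* Here $\beta,\sigma\le Ch$. Fix a cut-off function $\chi$ as in Lemma 3.3, equal to $1$ on $I$, and put
$$X=h^{-1/2}\|\chi\tilde Z\|,\qquad H=\|\chi|\tilde Z|^2\|,$$
$$\Gamma=\|\chi'\tilde v_1\|+\|\chi c_h^2\Pi p\|+\|\chi\tilde Z\|+\sqrt h+\lambda_h .$$
Then $\Gamma\le C$. Lemma 3.3 gives $H\le C(1+X)\le Ch^{-1/2}$.

**Step 1: the basic inequality.** Let $k\ne0$ on a closed interval $\Sigma$. We apply Lemma 3.2 to $f=\chi\tilde Z$, using (5.8) and (5.11) multiplied by $\chi$. We estimate the terms in turn.

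By Lemma 3.3,
$$\|u_0\|\le C\big(h+\sigma\sup\chi|Z|_s\big)\le C\big(h+\sqrt h\,\|\chi\tilde Z\|^{1/2}\big).$$

For $q=\chi\tilde v_1$, apply $\Pi$ to (5.6). Use $|Z|^2=2c_h^2p+2c_h\zeta\cdot\tilde Z+|\tilde Z|^2$ and $\sigma|(\kappa\times v)_1|_s\le C\sqrt h\,|\kappa_\perp|$. This gives $\|Dq\|\le Ch(H+\Gamma)$.

The terms of (5.11) that carry the factor $\beta$ have norm at most $Ch\lambda_h\le Ch\Gamma$.

Finally, $\sigma|Z|\le C(h+\rho+h^2|\tilde Z|^2/\rho)$. So $\chi f_4$ splits into a part with $L^2$ norm at most $C(h+\rho)$ and a part with $L^1$ norm at most $C(h^2H/\rho+h\beta)$.

Altogether, for $0<\rho\le1$,
$$\|\chi\tilde Z\|_{L^2((0,L)\times\Sigma)}\le C\Big\{\rho+h+\sqrt h\,\|\chi\tilde Z\|^{1/2}+\frac h\rho(H+\Gamma)+\frac{h^{3/2}}{\rho^2}H\Big\}. \tag{5.14}$$

**Step 2: proof of (i).** Let $h\to0$ and then $\rho\to0$ in (5.14). We obtain $\tilde Z\to0$ in $L^2(I\times\Sigma)$ for every closed interval $\Sigma\subset U$.

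The set $U$ is dense, so for each integer $l$ every interval $(\frac{i-1}l,\frac il)$ contains such a $\Sigma$. Poincaré's inequality in $s$ gives $\limsup\|\tilde Z\|_I\le C/l$. Let $l\to\infty$.

**Step 3: proof of (ii).** Take $\Sigma=[0,1]$ and $\rho=M\sqrt h$ in (5.14):
$$X\le C\big\{M+\sqrt h+\|\chi\tilde Z\|^{1/2}+M^{-1}\Gamma+(M^{-1}+M^{-2})H\big\}. \tag{5.15}$$
Since $H\le C(1+X)$, a large fixed $M$ gives $X\le C$.

Lemma 3.3 now yields $\sup_I|\tilde Z|_s^2\le Ch^{-1/2}$, so $\int_I|\tilde Z|_s^4\le C\sqrt h$. By (5.7), $c_h$ is bounded in $W^{1,2}(I)$. Inserting (5.8) and integrating by parts in $x_1$ proves (5.13).

**Step 4: proof of (iii).** Now (C3) holds, $\lambda_h\le Ch$, and $\eta_h$ is bounded away from zero.

First we show $\Gamma\to0$. Apply $\Pi$ to (5.9) and use (i). This gives $c_h^2\Pi p\to0$ in distributions, and hence in $L^2$, because $c_h$ is bounded in $W^{1,1}$. Also $\tilde v_1\to0$ locally in $L^2$, by (5.12).

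Next we show $H\to0$. Apply $\Pi$ to (5.9), multiply by $\chi^2$ and integrate in $x_1$. By (ii) and (5.10), the function $\int\chi^2|\tilde Z|^2\,dx_1$ lies within $O(h)$ of $\mathbb V+\mathbb Rp$ in $L^2(0,1)$. Its $L^1$ norm is $O(h)$, and this space has finite dimension. Therefore its $L^2$ norm is $O(h)$.

Divide $(0,1)$ into $l$ equal intervals $\Sigma$. On each strip $(0,L)\times\Sigma$ we then have $\|\chi\tilde Z\|^2\le Chl^{-1/2}$. For fixed $l$, Lemma 3.3 and (ii) give on each strip
$$\|\chi|\tilde Z|^2\|^2\le Cl^{-1/2}\|D\tilde Z\|\,\|\partial_s\tilde Z\|+o(1).$$
Sum over the strips and use the Cauchy–Schwarz inequality. This gives $\limsup H^2\le Cl^{-1/2}$, so $H\to0$.

Now (5.15) gives $\limsup X\le CM$ for every $M>0$. ∎

## 6. Characterization of the limit strain and liminf inequality

**Proposition 6.1.** *Along a subsequence, $G^h\rightharpoonup G$ in $L^2(\Omega)$ and $\mathcal S^h(y^h)\rightharpoonup(g,c,b)$ in $L^2(\omega)$, where $c=c(x_1)$. We have $G_{11}=g$, and the upper left $2\times2$ block of $\operatorname{sym}(G-\int G\,dt)$ is*
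$$-t\begin{pmatrix}0&c\\c&b\end{pmatrix}.$$
*Moreover $g_h\rightharpoonup g$, $c_h\rightharpoonup c$ and $v\rightharpoonup v^0$, where $v^0_\perp$ is inextensional and $b[v^0_\perp]=b$. Up to rigid motions,*
$$y^h\to x_1e_1\ \text{ in }W^{1,2}(\Omega),\qquad\nabla_hy^hR_0^T\to e^{\eta wJ}\ \text{ in }L^2(\Omega).$$

*Proof.* By (5.4), $\kappa\rightharpoonup ce_1$ for some $c\in L^2(0,L)$. Normalize $\bar R(0)=Id$. Then $\bar R\to e^{\eta wJ}$ uniformly, while $S\to Id$ in $L^2$. This gives the last assertion.

We have $[R_0\mathbf a]=S^T[\kappa]S+S^TDS/\sigma$. The sequence $DS/\sigma$ is bounded in $L^2$ and tends to zero in distributions. Hence $\mathbf a\rightharpoonup ce_1$.

By (5.3), $(S-Id)/\sigma$ converges weakly to a skew-symmetric field $[\mathbf w]$, and $\partial_s\mathbf w=R_0\lim\mathbf b$. Passing to the limit in (5.2) gives
$$\partial_sv^0=\mathbf w\times\tau,\qquad\partial_s\mathbf w\times e_1=cn .$$
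Thus $\mathbf b\rightharpoonup(b,-c,0)$ with $b=\partial_s\mathbf w_1$. Also $\partial_sv^0_\perp=\mathbf w_1n$ and $v_1^0=c\varpi$.

Equality of the mixed derivatives of $y$ gives
$$\partial_t(FG^he_1)=F(\mathbf a\times e_3)+\delta_h\partial_1(FG^he_3),$$
$$\partial_t\big((1-\beta tk)FG^he_2\big)=F(\mathbf b\times e_3)+\beta\,\partial_s(FG^he_3).$$
Therefore $\partial_tGe_1=(0,-c,0)$ and $\partial_tGe_2=(-c,-b,0)$. Put $g=G_{11}$.

Finally, $|E^h|\le|G^h|$ and $|E^h-\operatorname{sym}G^h|\le C\epsilon_h|G^h|^2$. Hence $E^h\rightharpoonup\operatorname{sym}G$. ∎

**Theorem 6.2.** *The limit $(g,c,b)$ belongs to $\mathcal A$.*

*Proof.* By Proposition 6.1, $\Pi\mathcal Iv\rightharpoonup\Phi b$. If $\lambda<\infty$, then $c_h\to c$ in every $L^q$ with $q<\infty$. If in addition $\ell>0$, then $\gamma$ contains no segment, so $Z\to c\zeta$ locally in $L^2$ by Proposition 5.4(i).

**Step 1: (A1), (A2), and (A3) for $\nu<\infty$.** By (5.10), the right-hand side of (5.9) is $O(\beta+\sqrt h\,\eta_h)$ in distributions.

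For (A1), divide (5.9) by $\lambda_h$ and pass to the limit. For (A2), pass to the limit directly; the $\varpi$-component of the result shows that $c'\in L^2$. For (A3) with $\nu<\infty$, apply $\Pi$ and divide by $\theta_h$. In each case the coefficient of $|Z|^2$ tends to zero if $\ell=0$, and strong convergence is available otherwise.

**Step 2: (A4).** Only the case $\ell=0$ needs proof. On an interval where $k=0$, the elements of $\mathbb V$ are affine, and
$$\partial_s^2\Pi\mathcal Iv=\partial_sv\cdot\tau=-\tfrac\sigma2|Y|^2+O(\beta\mathfrak e).$$
Apply $\lambda_h^{-1}\partial_s^2$ to (5.9). In the limit, $\partial_s^2g=0$.

**Step 3: (A3) for $\nu=\infty$.** Here $\lambda=0$ and (C3) holds. Put $m_h=\eta_hc_h^2/\theta_h$. By Proposition 5.4(ii) and (5.10), in distributions,
$$\frac{\lambda_h}{\theta_h}\Pi g_h+\frac h{\theta_h}\partial_1^2\Pi\mathcal Iv=m_h\Pi p+O\Big(\frac{\beta+\sigma}{\theta_h}\Big). \tag{6.1}$$
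For a spiral outside the borderline regime, this gives (A3).

Suppose that $\gamma$ is not a spiral. Then $\Pi p\neq0$ and $m_h\ge0$, so (6.1) bounds $m_h$ in $L^1_{loc}$. Hence $c=0$, $\|Z\|_I\to0$ and $\int_I|Z|_s^4\to0$. Consequently the right-hand side of (5.10) is $o(\theta_h)$.

By Proposition 5.4(ii) and (iii), $\eta_h\|\tilde Z\|_I^2=o(\theta_h)$. Therefore
$$\frac{\eta_h}{2\theta_h}|Z|^2-m_hp\to0\quad\text{in }L^1(I\times(0,1)).$$
So the error in (6.1) tends to zero.

Since $\eta_h\|Z\|_I^2\le C\theta_h$, (5.7) shows that the variation of $\sqrt{\eta_h/\theta_h}\,c_h$ on $I$ is at most $C\sqrt{\eta_h\theta_h}\to0$. Thus a subsequence of $m_h$ converges locally uniformly to a constant $m\ge0$. This proves (A3).

**Step 4: (A3′).** Put $\bar c=\eta c$. By (A2), $\bar c'=j\bar c^2$. By Proposition 5.4(ii), $|Z|^2-2c_h^2p\to0$ in $L^2(I;L^1(0,1))$.

Project (5.6), divided by $h$, onto $\varpi$ and onto $\gamma$. Also apply $\langle\gamma\times\cdot\,\rangle$ to the second equation in (5.2). We obtain, strongly in $L^2(I)$,
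$$c_h'\to c',\qquad h^{-1}(\kappa\times x)_1\to-\eta c^2\,\bar a\cdot x\quad(x\in\mathbb R^3),\qquad\kappa\to ce_1 .$$

Put $V_h=\partial_1v_\perp+\eta_h(\kappa\times v)_\perp$ and $V=(\partial_1+\bar cJ)v^0_\perp$. Then $V_h\to V$ and $c_hV_h\to cV$ in distributions. Since $\beta=o(h)$ and $\zeta\cdot\mathcal R\subset\mathbb V$, (5.12) gives
$$h^{-1}\tilde v_1=-\Pi\int_0^s(V_h\cdot\tau+\eta_hY\cdot Z)+o(1),\qquad h^{-1}\Pi(\zeta\cdot\tilde Z)=\Pi(\zeta\cdot V_h)+o(1),$$
with errors in $L^2$. Also $Y\cdot Z\rightharpoonup cT\phi$, where $\partial_sv^0_\perp=\phi n$.

Apply $h^{-2}\Pi$ to (5.6) and use Proposition 5.4(iii). In the limit, modulo $\mathbb V$,
$$\mu g\equiv-\partial_1\int_0^s(V\cdot\tau+\bar cT\phi)+\bar c\,\zeta\cdot V-\bar c^2\,\bar a\cdot v^0 .$$

Differentiate in $s$, using $\dot\zeta=n$ and $\partial_sV=\partial_1\phi\,n-\bar c\phi\tau$. Put $V^*=(\partial_1+\bar cJ)V$. By (4.2), modulo $\partial_s\mathbb V$,
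$$\mu\partial_sg\equiv-V^*\cdot\tau+\bar c^2(N-jT-\bar a\cdot n)\phi=-V^*\cdot\tau-\bar c^2\phi/k .$$
Now
$$\mathcal M(V^*\cdot\tau)=\partial_sV^*\cdot n+\partial_s(\partial_sV^*\cdot\tau/k),$$
$$\partial_sV^*=(\partial_1^2\phi-\bar c^2\phi)\,n-(2\bar c\,\partial_1\phi+j\bar c^2\phi)\,\tau .$$
Comparing with (4.3) gives $\mathcal M(V^*\cdot\tau+\bar c^2\phi/k)=\mathcal P^2\phi$. Since $\mathcal L\mathbb V$ consists of constants, $\mathcal P^2\phi+\mu\mathcal Lg$ is independent of $s$. ∎

**Theorem 6.3 (compactness and liminf inequality).** *Assume that $\delta_h/h\to0$, that $\epsilon_h=O(\delta_h)$, that the limits $\eta,\lambda,\mu,\ell,\nu$ exist, and that one of (C1)–(C3) holds. Let $\mathcal J^h(y^h)\le C\epsilon_h^2$. Then $\mathcal S^h(y^h)$ is bounded in $L^2(\omega;\mathbb R^3)$, and each of its weak limit points belongs to $\mathcal A$. If $\mathcal S^h(y^h)\rightharpoonup(g,c,b)$, then*
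$$\liminf_{h\to0}\epsilon_h^{-2}\mathcal J^h(y^h)\ge\mathcal J(g,c,b).$$

*Proof.* Only the inequality remains. By frame indifference, $W(\nabla_hyR_0^T)=W(Id+\epsilon_hR_0G^hR_0^T)$.

As in [5], expand $W$ at the identity on the set $\{|G^h|\le\epsilon_h^{-1/2}\}$, whose complement has measure tending to zero. Weak lower semicontinuity bounds the lower limit from below by $\frac12\int_\Omega Q_3(R_0GR_0^T)$.

The parts $\int G\,dt$ and $G-\int G\,dt$ are orthogonal for this quadratic form. By Proposition 6.1, they contribute at least $\frac12\int\mathbb Eg^2$ and $\frac1{24}\int Q_2(s,c,b)$, respectively. ∎

## 7. Construction of the recovery sequence

We first reduce the construction to an approximate Gauss–Codazzi system.

**Lemma 7.1.** *Let $g,c,b\in C^1(\overline\omega)$. Let $g^h,\partial_sg^h,c^h,b^h,\alpha^h\in C^1(\overline\omega)$ satisfy, uniformly,*
$$(g^h,c^h,b^h)\to(g,c,b),\qquad\partial_sg^h=O(1),\qquad h\alpha^h\to0 .$$
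*Put $K=k+\sigma b^h$ and assume that, uniformly,*
$$\partial_sc^h=h\partial_1b^h, \tag{7.1}$$
$$\partial_s\alpha^h+\partial_1c^h+\lambda_hk\,\partial_sg^h=o(\lambda_h), \tag{7.2}$$
$$K\alpha^h+\eta_h(c^h)^2-\lambda_h\partial_s^2g^h=o(\lambda_h). \tag{7.3}$$
*Then there are deformations $y^h$ with $\mathcal S^h(y^h)\to(g,c,b)$ uniformly and $\epsilon_h^{-2}\mathcal J^h(y^h)\to\mathcal J(g,c,b)$.*

*Proof.* Put
$$\mathbf a^*=(c^h,\,h\alpha^h,\,-\beta\partial_sg^h),\qquad\mathbf b=(b^h,-c^h,0),\qquad\mathbf k=ke_1+\sigma\mathbf b .$$
The hypotheses give $\partial_s\mathbf a^*+\mathbf k\times\mathbf a^*-h\partial_1\mathbf b=o(\beta)$.

Define $F=(d_1|d_2|d_3)\in SO(3)$ by solving $\partial_1F=\eta_hF[\mathbf a^*]$ on $s=0$ with $F(0,0)=R_0(0)$, and then $\partial_sF=F[\mathbf k]$. Write $\partial_1F=\eta_hF[\mathbf a]$. Equality of mixed derivatives gives $\partial_s\mathbf a+\mathbf k\times\mathbf a=h\partial_1\mathbf b$. Since $\mathbf a=\mathbf a^*$ on $s=0$, we obtain $\mathbf a-\mathbf a^*=o(\beta)$.

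Define
$$\bar y=\int_0^{x_1}\big((1+\epsilon_hg^h)d_1\big)(\cdot,0)+h\int_0^sd_2 .$$
The field $\partial_1\bar y-(1+\epsilon_hg^h)d_1$ vanishes at $s=0$. Its derivative in $s$ is
$$\sigma F\big((\mathbf a-\mathbf a^*)\times e_2\big)-\epsilon_h\sigma g^hc^hd_3=o(\epsilon_h).$$
So $\partial_1\bar y=(1+\epsilon_hg)d_1+o(\epsilon_h)$.

For $q_0,q_1,q_2\in C^1(\overline\omega;\mathbb R^3)$, set
$$y^h=\bar y+\delta_htd_3+h\epsilon_h\int_0^sFq_0+\delta_h\epsilon_hF\Big(tq_1+\frac{t^2}2q_2\Big).$$
Then $\nabla_hy^h=F(Id+\epsilon_hG+o(\epsilon_h))$ uniformly, where
$$G=(ge_1\,|\,q_0\,|\,q_1)-t\,(ce_2\,|\,ce_1+be_2\,|\,{-q_2}).$$
Choose the $q_i$ to attain the minima defining $\mathbb E$ and $Q_2$. They can be taken linear in $(g,c,b)$, with coefficients of class $C^1$ in $s$. A Taylor expansion of $W$ concludes the proof. ∎

**Theorem 7.2 (recovery sequence).** *Under the assumptions of Theorem 6.3 on the scalings and on $\gamma$, for every $(g,c,b)\in\mathcal A$ there are $y^h\in W^{1,2}(\Omega;\mathbb R^3)$ such that*
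$$\mathcal S^h(y^h)\to(g,c,b)\ \text{ strongly in }L^2(\omega),\qquad\epsilon_h^{-2}\mathcal J^h(y^h)\to\mathcal J(g,c,b).$$

*Proof.* The functional $\mathcal J$ is continuous in $L^2$. By a diagonal argument, it suffices to verify Lemma 7.1 for the triples of Lemma 4.2.

**Step 1: an explicit family.** Take smooth functions $\hat c_h$, $a_0$ and $a\in e_1^\perp$ of $x_1$, and an inextensional field $v$ with $\partial_sv=\phi n$. Put
$$\begin{aligned}
c^h&=\hat c_h+h\partial_1\phi,\qquad b^h=\partial_s\phi,\\
g^h&=\lambda_h^{-1}\big(\hat c_h'\varpi+\eta_h\hat c_h^2p\big)-\mu_h^{-1}\partial_1^2\mathcal Iv+a_0+a\cdot\gamma,\\
\alpha^h&=-\hat c_h'T+\eta_h\hat c_h^2N-h\,\partial_1^2v\cdot n+\lambda_ha\cdot n .
\end{aligned}$$
Using $\dot N=-kT$ and $\dot T=1+kN$, one checks that (7.1) holds and that the left-hand side of (7.2) is zero. The left-hand side of (7.3) equals
$$\sigma b^h\alpha^h+\eta_h\big((c^h)^2-\hat c_h^2\big)=O\big(\sigma(|\alpha^h|+|\hat c_h|+h)\big). \tag{7.4}$$

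**Step 2: $\lambda>0$.** Take $\hat c_h=c$ and $b[v]=b$. By (A1) or (A2), we can choose $a_0,a$ so that $g^h\to g$. The error (7.4) is $O(\sigma(1+\lambda_h))=o(\lambda_h)$.

**Step 3: $\lambda=0$ and $\mu>0$, except for case (A3′).** Take $b[v]=b$. By (A3), for some smooth $\xi(x_1)$,
$$g\equiv\xi\varpi+\frac m{\bar\mu}p-\frac1\mu\partial_1^2\mathcal Iv\quad\text{modulo }\mathbb A .$$

If $\gamma$ is not a spiral, put
$$\hat c_h=\lambda_h\int_0^{x_1}\xi+\begin{cases}c&\text{if }\nu<\infty,\\ \sqrt{m\theta_h/\eta_h}&\text{if }\nu=\infty.\end{cases} \tag{7.5}$$
Then $\hat c_h\to c$ and $\eta_h\hat c_h^2/\lambda_h\to m/\bar\mu$. So $g^h\to g$ for suitable $a_0,a$.

If $\gamma$ is a spiral, solve
$$\hat c_h'=j\eta_h\hat c_h^2+\lambda_h\xi,\qquad\hat c_h(0)=c(0). \tag{7.6}$$
By continuous dependence, $\hat c_h$ exists on $[0,L]$ for small $h$ and converges to $c$ in $C^1$. The term $\lambda_h^{-1}\eta_h\hat c_h^2(p+j\varpi)$ of $g^h$ lies in $\mathbb A$. Cancel it through $a_0$ and $a$. Then $\lambda_ha$ stays bounded, and again $g^h\to g$.

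Outside the borderline regime $\sigma=o(\lambda_h)$, so (7.4) is $o(\lambda_h)$. In the borderline regime $\gamma$ is not a spiral, so $\hat c_h$ and $\alpha^h$ tend to zero. Since $\sigma=O(\lambda_h)$, the same conclusion holds.

**Step 4: $\mu=0$ and $\ell<\infty$.** Use Lemma 4.2(ii). Define $v^1$ by $\partial_1^2v^1=\Lambda g^1$, with zero initial data at $x_1=0$, where $\partial_s^2g^1/k$ is extended by zero outside $U$. This field is inextensional.

In Step 1 take $v=v^0+\mu_hv^1$, $\hat c_h=c$, $a=0$ and $a_0=g^1(\cdot,0)$. Then
$$g^h=\frac{\eta_h}{\lambda_h}c^2p+g^1\to g,\qquad b^h\to b .$$
The error (7.4) is $O(\sigma)=o(\lambda_h)$.

In the two remaining steps $k$ has no zeros. We take
$$g^h=g,\qquad\alpha^h=\frac{\lambda_h\partial_s^2g}k-\frac{\eta_h(c^h)^2}K .$$
Then (7.3) holds, and (7.2) becomes
$$\partial_1c^h-\eta_h\partial_s\big((c^h)^2/K\big)+\lambda_h\mathcal Lg=o(\lambda_h). \tag{7.7}$$

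**Step 5: case (A3′) with $\mu>0$.** Add a function of $x_1$ to $\phi$ so that $\mathcal P^2\phi+\mu\mathcal Lg=0$. Define $\hat c_h$ by (7.6) with $\xi=0$, and put $c^h=\hat c_h+h\partial_1\phi$ and $b^h=\partial_s\phi$. By (4.3), the left-hand side of (7.7) is
$$h(\mathcal P^2\phi+\mu\mathcal Lg)+o(h)=o(\lambda_h).$$

**Step 6: $\mu=0$ and $k$ has no zeros.** Here $\lambda_h$ can be smaller than every power of $h$, so a finite expansion does not suffice. We solve (7.7) along the rulings instead.

Take $\Xi$ from Lemma 4.2(iii) and extend $g$ smoothly in $s$. Define $\hat c_h$ by (7.5) or (7.6) with $\xi=0$, and put $w_h=\int_0^{x_1}\hat c_h$. For a spiral let $f_h=0$. Otherwise let $f_h=-h^{-1}\eta_h\hat c_h^2(1/k)^{\cdot}$, which converges to $-m(1/k)^{\cdot}$. In both cases, for $s$ near $[0,1]$,
$$hf_h=\hat c_h'-\eta_h\hat c_h^2(1/k)^{\cdot}.$$

Let $\Xi_h(x_1,\Theta)$ have the same Cauchy data as $\Xi$ at $x_1=0$, and solve
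$$\partial_1^2\Xi_h=\frac{f_h+\mu_h\mathcal Lg}k\big(x_1,\varsigma(\Theta-\eta_hw_h)\big).$$
Then $\Xi_h\to\Xi$ in $C^1_{loc}$. Put
$$\mathsf s_h(x_1,\Theta)=\varsigma(\Theta-\eta_hw_h)+\sigma\Xi_h .$$
Since $\varsigma'=(1/k)\circ\varsigma$, the terms containing $\hat c_h$ cancel in the second derivative. Wherever $\mathsf s_h\in[0,1]$ and $h$ is small,
$$\partial_1^2\mathsf s_h=\eta_h\lambda_h\,\frac{\mathcal Lg}k\big(x_1,\varsigma(\Theta-\eta_hw_h)\big). \tag{7.8}$$

For small $h$ we can invert $s=\mathsf s_h(x_1,\Theta)$ in $\Theta$. Write the inverse as $\Theta_h=\Theta_0(s)+\eta_hw_h+\sigma\phi_h$. Then
$$\sigma\phi_h=\Theta_0\big(s-\sigma\Xi_h(x_1,\Theta_h)\big)-\Theta_0(s),$$
so $\phi_h\to-k\,\Xi(x_1,\Theta_0+\eta w)$ in $C^1(\overline\omega)$.

Put $c^h=\hat c_h+h\partial_1\phi_h$ and $b^h=\partial_s\phi_h$. These converge uniformly to $c$ and $b$, and they satisfy (7.1). Moreover $\partial_1\Theta_h=\eta_hc^h$ and $\partial_s\Theta_h=K$.

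Implicit differentiation gives
$$\partial_1^2\Theta_h-\partial_s\frac{(\partial_1\Theta_h)^2}{\partial_s\Theta_h}=-K\,\partial_1^2\mathsf s_h .$$
We have $K=k+O(\sigma)$ and $\varsigma(\Theta_h-\eta_hw_h)=s+O(\sigma)$. By (7.8), the right-hand side is therefore $-\eta_h\lambda_h(\mathcal Lg+o(1))$. Dividing by $\eta_h$ gives (7.7). ∎
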